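\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[The sharp Wasserstein constant for eigenfunctions]{The sharp Wasserstein constant for eigenfunctions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how far the positive part of a Laplace eigenfunction on a closed $n$-manifold must be moved to obtain its negative part. Let $\lambda=h^{-2}$ be the eigenvalue and $a$ the first positive zero of $J_{(n-2)/2}$. Mukherjee bounded the $W_\infty$ distance between the two parts by $2ah+O_g(h^3)$ and asked for the best leading constant. We show that it is $a$ when $n\ge50$. More precisely, for small $h$ the distance is at most the least radius at which every geodesic ball has first Dirichlet eigenvalue at most $\lambda$. This radius is $ah-\frac a{12}(\min_M\Scal_g)h^3+O_g(h^5)$, and zonal harmonics of large degree give equality.

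In every dimension $n\ge2$ we replace $2a$ by an explicit constant $E_n\le\min\{\sqrt2\,a,\ a+1.15\}$. If the Ricci curvature is nonnegative, the bound $E_nh$ holds for every eigenvalue and has no error term.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold, compact and without boundary, of dimension $n\ge2$, and $\varphi\not\equiv0$ is a real solution of
\[
 -\Delta_g\varphi=\lambda\varphi,\qquad \lambda=h^{-2}>0 .
\]
Put $\varphi^\pm=\max(\pm\varphi,0)$ and $\mu_\pm=\varphi^\pm\,dV_g$. These measures have a common mass $m$, and we set $\nu_\pm=\mu_\pm/m$. The phrase ``for small $h$'' refers to a threshold determined by $(M,g)$.

We denote the positive zeros of the Bessel function $J_\alpha$ by $j_{\alpha,1}<j_{\alpha,2}<\cdots$, and put $F_\alpha(r)=\Gamma(\alpha+1)(2/r)^\alpha J_\alpha(r)$, so that $F_\alpha(0)=1$. We abbreviate
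\[
 \nu=\frac{n-2}2,\qquad F=F_\nu,\qquad a=j_{\nu,1}.
\]
Thus $F(|y|)$ solves $\Delta u+u=0$ in $\RR^n$, and $F$ decreases from $1$ to $0$ on $[0,a]$.

\subsection{The sharp bound}
For $1\le p\le\infty$, the Wasserstein distance $W_p(\nu_+,\nu_-)$ is the infimum of $\|d_g\|_{L^p(\pi)}$ over all couplings $\pi$, that is, over all measures on $M\times M$ with marginals $\nu_+$ and $\nu_-$.

The conjecture that this distance has order $h$ for finite $p$ is due to Steinerberger, who proved the upper bound up to a logarithm \cite[Section~3.3]{St}. The logarithm was removed for $p=1$ by Carroll, Massaneda and Ortega-Cerd\`a \cite[Theorem~3]{CMO}. The lower bound was proved on surfaces by Mukherjee, in an early version of \cite{Muk}, and in all dimensions by De Ponti and Farinelli \cite[Theorem~1.2]{DPF}. Mukherjee \cite[Theorem~1.1]{Muk} then settled the upper bound for all $p\le\infty$. For small $h$ his estimate is
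\begin{equation}\label{eq:known}
 W_\infty(\nu_+,\nu_-)\le 2ah+C_gh^3 .
\end{equation}
This is the best previous bound of which we are aware. In \cite[Section~3.5]{Muk} he asks for the least $D_n$ such that $W_\infty\le(D_n+o_g(1))h$ on every closed $n$-manifold, and shows that $a\le D_n\le2a$. The lower bound comes from zonal harmonics.

We determine $D_n$ for all $n\ge50$. Write $\lambda_1^D$ for the first Dirichlet eigenvalue and let
\[
 r_\lambda=\inf\{r>0:\lambda_1^D(B_g(x,r))\le\lambda\ \text{for all }x\in M\}.
\]

\begin{theorem}[The sharp transport distance]\label{thm:sharp}
Let $n\ge50$. For small $h$, some coupling of $\nu_+$ and $\nu_-$ is supported on $\{d_g(x,y)\le r_\lambda\}$. Hence, for $1\le p\le\infty$,
\begin{equation}\label{eq:sharp}
 W_p(\nu_+,\nu_-)\le r_\lambda
 =ah-\frac a{12}\Bigl(\min_M\Scal_g\Bigr)h^3+O_g(h^5).
\end{equation}
Every zonal harmonic of sufficiently large degree on the round $S^n$ satisfies $W_\infty(\nu_+,\nu_-)=r_\lambda$. In particular,
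\[
 D_n=j_{(n-2)/2,1}\qquad(n\ge50).
\]
\end{theorem}

By domain monotonicity, every point is within $r_\lambda$ of a zero of $\varphi$. The theorem says that the same distance is enough to carry all of $\mu_+$ onto $\mu_-$.

Mukherjee also asks whether $W_\infty$ for a zonal harmonic is always the radius of the nodal domain containing the pole. He proves this on $S^3$ and in degree one \cite[Section~3.5]{Muk}. Theorem~\ref{thm:sharp} gives a positive answer for $n\ge50$ and large degree. It shows moreover that in this range the zonal harmonics maximize $W_\infty$ in their eigenspace.

\subsection{All dimensions and all eigenvalues}
Our second result improves \eqref{eq:known} in every dimension, and involves the metric only through a lower bound for the Ricci curvature. Let $q:[0,1]\to[0,a]$ be the inverse of $F|_{[0,a]}$, and put
\[
 E_n=\max_{0\le t\le1}\bigl(q(t)+q(1-t)\bigr).
\]

\begin{theorem}[Transport under a Ricci bound]\label{thm:ricci}
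Let $n\ge2$. There are $c_n,C_n>0$ such that, if $\Ric_g\ge-(n-1)Kg$ with $0\le Kh^2\le c_n$, then for $1\le p\le\infty$
\begin{equation}\label{eq:ricci}
 W_p(\nu_+,\nu_-)\le(1+C_nKh^2)\,h\,\bigl\|q(t)+q(1-t)\bigr\|_{L^p(0,1)} .
\end{equation}
One coupling gives this for all $p$. In particular $D_n\le E_n$, and $W_\infty(\nu_+,\nu_-)\le E_nh$ for every $\lambda>0$ when $\Ric_g\ge0$. The constant satisfies
\begin{equation}\label{eq:En}
 E_n\le\min\{\sqrt2\,a,\ a+1.15\}\quad(n\ge2),\qquad
 E_n\le a+\frac n{60}\Bigl(\frac2e\Bigr)^{\nu}\quad(n\ge50).
\end{equation}
\end{theorem}

The interval $[a,2a]$ previously known to contain $D_n$ has length asymptotic to $n/2$. By \eqref{eq:En} it can be replaced by one of length at most $1.15$. The following rounded values are given for illustration and are not used in the proofs.
\[
\begin{array}{c|cccc}
 n&2&3&10&20\\ \hline
 a&2.40&3.14&7.59&13.35\\
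 E_n&3.04&3.79&7.76&13.38\\
 2a&4.81&6.28&15.18&26.71
\end{array}
\]
For fixed finite $p$ the gain is larger. Since $q(t)^2\le2n\log(1/t)$ by \eqref{eq:gauss} below, nonnegative Ricci curvature gives $W_p\le2\sqrt{2n}\,\Gamma(1+p/2)^{1/p}h$. This constant has order $\sqrt n$, whereas $2a$ has order $n$.

We do not determine $D_n$ for $2\le n\le49$. The number $50$ comes from our estimates and is unlikely to be optimal. On the circle the analogue of Theorem~\ref{thm:sharp} is false: there $a=\pi/2$, while $W_\infty=2\pi h/3$ \cite[Section~3.5]{Muk}. With $F=\cos$, the definition of $E_n$ gives exactly $E_1=2\pi/3$.

\subsection{Subsolutions and the nodal measure}
Let $L=h^2\Delta_g+1$, and let $\sigma$ be the measure $h^2|\nabla\varphi|\,dS_g$ on the regular part of $\{\varphi=0\}$. The identity of Sogge and Zelditch \cite[Proposition~1]{SZ}, which goes back to a formula of Dong \cite{Dong}, gives
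\begin{equation}\label{eq:nodal}
 \int_M Lv\,d\mu_+=\int_M v\,d\sigma=\int_M Lv\,d\mu_-,\qquad v\in C^\infty(M).
\end{equation}
In particular $\sigma(M)=m$. Our starting point is an idea of Mukherjee \cite[Proposition~3.2]{Muk}. He tests \eqref{eq:nodal} with a supremum of Dirichlet eigenfunctions of balls and applies Strassen's theorem. This moves either sign onto $\sigma$ within a distance of about $ah$, and the triangle inequality gives \eqref{eq:known}.

We avoid the triangle inequality by treating both signs at once. To an open set $A$ we attach a subsolution $U_A$ with $\mu_\pm(A)\le\int U_A\,d\sigma$. If $U_A+U_B\le1$ whenever $d_g(A,B)\ge R$, then $\mu_+(A)+\mu_-(B)\le m$ for all such sets, and this gives $W_\infty\le R$. The supports of $U_A$ and $U_B$ are allowed to overlap. Radial subsolutions lead in this way to $R=E_nh$.

They cannot give $R=ah$, because $F$ vanishes linearly at $a$ and $1-F$ vanishes quadratically at $0$. For Theorem~\ref{thm:sharp} we attach a subsolution to each \emph{pair} of nearby points of $A$. The union of the two balls about them leaves room to pull the support away from $B$. In high dimensions $|F'(a)|$ is so small that a separation of $h/5$ is enough for a subsolution of height one. The points of $A$ with no suitable partner form clusters of very small volume. Their mass is absorbed by making the subsolutions strict.

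\section{Subsolutions and the two signs}\label{sec:sub}

We use Strassen's theorem \cite[Theorem~11]{Str} in the following form. Let $\alpha,\beta$ be probability measures on compact metric spaces $X,Y$, and let $S\subset X\times Y$ be closed. If
\begin{equation}\label{eq:hall}
 \alpha(C)\le\beta\{y:(x,y)\in S\text{ for some }x\in C\}
\end{equation}
for every compact $C\subset X$, then $\alpha$ and $\beta$ have a coupling supported on $S$.

\subsection{A class of subsolutions}
Differential inequalities are understood in the sense of distributions. For $0\le\theta\le1/2$ let
\[
 \cS_\theta=\{u\in C(M):0\le u\le1,\ Lu\ge\theta u^2\}.
\]
For $\theta=0$ the next lemma is essentially contained in \cite[proof of Proposition~3.2]{Muk}.

\begin{lemma}\label{lem:class}
\leavevmode
\begin{enumerate}
\item Let $\Omega\subset M$ be open and $v\in C(\overline\Omega)$. Suppose that $v\le1$, that $v<0$ on $\partial\Omega$, and that $Lv\ge\theta(v^+)^2$ in $\Omega$. Then $v^+$, extended by zero, belongs to $\cS_\theta$.
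\item The supremum of a nonempty equicontinuous family in $\cS_\theta$ belongs to $\cS_\theta$.
\item If $U\in\cS_\theta$ equals one on an open set $O$, then
\[
 \mu_\pm(O)+\theta\int_{M\setminus O}U^2\,d\mu_\pm\le\int_MU\,d\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that continuous functions $u_i$ satisfy $h^2\Delta_gu_i\ge b$ with the same continuous $b$, and that their supremum is continuous. Then the supremum satisfies this inequality too. Indeed, after subtracting a local solution of $h^2\Delta_g\psi=b$, this is the usual statement about subharmonic functions.

For (i), apply this in $\Omega$ to $v$ and $0$, with $b=\theta(v^+)^2-v^+\le0$, and note that $v^+$ vanishes near $\partial\Omega$. For (ii), let $U$ be the supremum and take $b=\theta U^2-U$. This is allowed because $s\mapsto\theta s^2-s$ decreases on $[0,1]$.

For (iii), observe that $LU$ is a nonnegative measure. Put $v=e^{\tau\Delta_g}U$ in \eqref{eq:nodal} to get $\int e^{\tau\Delta_g}\varphi^\pm\,d(LU)=\int e^{\tau\Delta_g}U\,d\sigma$. Both integrands converge uniformly as $\tau\downarrow0$, so $\int\varphi^\pm\,d(LU)=\int U\,d\sigma$. Finally, $LU=dV_g$ on $O$ and $LU\ge\theta U^2\,dV_g$ on $M$.
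\end{proof}

\subsection{The coupling under a Ricci bound}
The radial functions used here are those of Cheng's eigenvalue comparison \cite{Cheng}. The pairing of $t$ with $1-t$ is modelled on the coupling for the circle in \cite[Section~3.5]{Muk}.

\begin{proof}[Proof of \eqref{eq:ricci}]
Put $k=h\sqrt K$ and let $\Phi$ solve
\[
 \Phi''+(n-1)k\coth(ks)\,\Phi'+\Phi=0,\qquad\Phi(0)=1,\quad\Phi'(0)=0,
\]
with $\Phi=F$ if $k=0$. Equivalently,
\[
 \Phi(s)=1-\int_0^s\!\!\int_0^u\Bigl(\frac{\sinh kv}{\sinh ku}\Bigr)^{n-1}\Phi(v)\,dv\,du .
\]
Fix $a'\in(a,j_{\nu+1,1})$. On $[0,a']$ we have $-F'(s)=sF_{\nu+1}(s)/n\ge cs$ with $c=c(n)>0$, and the kernel above is $(v/u)^{n-1}(1+O_n(k^2))$. Gronwall's inequality gives $\Phi-F=O_n(k^2)$ on this interval. Inserting this in the integral equation improves it to $\Phi(s)-F(s)=O_n(k^2s^2)$.

For small $k$, therefore, $\Phi$ has a first zero $a_k<a'$. The integral equation shows that $\Phi'<0$ on $(0,a_k]$, and hence slightly beyond $a_k$. Let $q_k:[0,1]\to[0,a_k]$ be the inverse of $\Phi$. Since $F(q(t))=\Phi(q_k(t))$,
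\[
 \tfrac c2\,|q_k^2-q^2|\le|F(q_k)-F(q)|=O_n(k^2q_k^2).
\]
Thus $q_k\le(1+C_nk^2)q$ if $k^2\le c_n$.

The Laplacian comparison theorem \cite{Calabi} gives $\Delta_gd\le(n-1)\sqrt K\coth(\sqrt Kd)$ on $M\setminus\{x\}$ for $d=d_g(x,\cdot)$, the right side being $(n-1)/d$ if $K=0$. Since $\Phi'\le0$ and $\Phi(d/h)$ is smooth near $x$, we have $L\Phi(d/h)\ge0$ on a ball of radius slightly larger than $a_kh$. Let $\Phi_+$ equal $\Phi$ on $[0,a_k]$ and zero afterwards. By Lemma~\ref{lem:class}(i) and (ii), $\Phi_+(d_g(\cdot,O)/h)\in\cS_0$ for every nonempty open set $O$. Apply (iii) and let $O$ decrease to a compact set $C$. We obtain
\[
 \mu_\pm(C)\le\int_M\Phi_+\bigl(d_g(z,C)/h\bigr)\,d\sigma(z)
 =(\sigma\otimes dt)\{(z,t)\in M\times[0,1]:d_g(z,C)\le hq_k(t)\}.
\]

This is \eqref{eq:hall} for $\nu_\pm$ and $\beta=m^{-1}\sigma\otimes dt$. So $\nu_+$ and $\beta$ have a coupling on which $d_g(x,z)\le hq_k(t)$. As $\beta$ is invariant under $t\mapsto1-t$, the measures $\nu_-$ and $\beta$ have a coupling on which $d_g(y,z)\le hq_k(1-t)$. Glue the two couplings along $(z,t)$. Then $(x,y)$ couples $\nu_+$ and $\nu_-$, the variable $t$ is uniform on $[0,1]$, and $d_g(x,y)\le h(q_k(t)+q_k(1-t))$.
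\end{proof}

\section{The radial profile}\label{sec:bessel}

\subsection{Bessel estimates}
We recall from \cite[Chapter~XV]{Watson} that $F_\alpha(r)=\prod_i(1-r^2/j_{\alpha,i}^2)$, that $\sum_ij_{\alpha,i}^{-2}=1/(4\alpha+4)$, and that $j_{\alpha,1}$ increases with $\alpha$. For $\alpha\ge\nu$ and $0\le r\le a$ it follows that $F_\alpha(r)\ge0$ and
\begin{equation}\label{eq:gauss}
 1-\frac{r^2}{4\alpha+4}\le F_\alpha(r)\le e^{-r^2/(4\alpha+4)},\qquad
 F(r)\le\Bigl(1-\frac{r^2}{a^2}\Bigr)\exp\Bigl(\frac{r^2}{a^2}-\frac{r^2}{2n}\Bigr)\le1-\frac{r^2}{a^2}.
\end{equation}
We shall use the functions
\[
 P=-F'=\frac rnF_{\nu+1},\qquad Q=\frac nrP-F=\frac{r^2}{n(n+2)}F_{\nu+2},
\]
and the number $\gamma=P(a)$. The Bessel equation gives
\begin{equation}\label{eq:PQ}
 P'=F-\frac{n-1}rP,\qquad Q'=\Bigl(1-\frac{n^2}{r^2}\Bigr)P+\frac nrF .
\end{equation}
Finally, put
\[
 G(r)=\exp\Bigl(-\frac{r^2}{2(n+4)}\Bigr),\qquad
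 \Psi(s)=\min\Bigl\{\frac{s^2}{3n},\frac15\Bigr\}.
\]
By \eqref{eq:gauss}, each of $F$, $F_{\nu+1}$ and $F_{\nu+2}$ is at most $G$ on $[0,a]$.

\begin{lemma}\label{lem:bessel}
Let $n\ge50$.
\begin{enumerate}
\item We have $n/2+4<a<3n/5$ and $(3/5)^n\le\gamma\le\frac1{60}(2/e)^\nu\le1/(36n^2)$.
\item If $0\le s\le1$, then $\gamma\le P(a-s)\le e^{2s}\gamma$ and $F(a-s)\le sP(a-s)$.
\item If $r\ge a/2$, then $1.05\,G(r)\le0.16$. If $1\le s\le a/2$, then $1.05\,G(a-s)\le0.99\,\Psi(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounds of Qu and Wong \cite{QW} give, for $\nu>0$,
\[
 \nu+1.855\,\nu^{1/3}<a<\nu+1.856\,\nu^{1/3}+1.034\,\nu^{-1/3}.
\]
As $\nu\ge24$, this implies $\nu+5.35<a<1.2(\nu+1)$, and the bounds for $a$ follow.

The function $\xi=\sqrt rJ_\nu(r)$ solves $\xi''+b\xi=0$ with $b=1-(\nu^2-\frac14)/r^2$. Since $b$ is increasing, $(\xi')^2+b\xi^2$ increases to its limit $2/\pi$. Hence $|J_\nu'(a)|\le\sqrt{2/(\pi a)}$. Using $\Gamma(\nu+1)\le\sqrt{2\pi\nu}\,(\nu/e)^\nu e^{1/(12\nu)}$, we get
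\[
 \gamma=\Gamma(\nu+1)(2/a)^\nu|J_\nu'(a)|\le2.01\,(2/e)^\nu(\nu/a)^\nu .
\]
Here $(a/\nu)^\nu\ge(1+5.35/24)^{24}>124$, so $\gamma\le\frac1{60}(2/e)^\nu$. The quantity $\frac1{60}n^2(2/e)^\nu$ decreases for $n\ge50$, and at $n=50$ it is below $0.0265<1/36$.

For the lower bound let $\zeta=e^{-r^2/n}$. In $\RR^n$ we have $(\Delta+1)\zeta=(4r^2/n^2-1)\zeta\le0$ for $r\le n/2$. Thus $r^{n-1}(F'\zeta-F\zeta')$ is nondecreasing on $[0,n/2]$, and $F\ge\zeta$ there. Consequently
\[
 \gamma=a^{1-n}\int_0^ar^{n-1}F\,dr\ge\frac an\Bigl(\frac{ne^{-1/4}}{2a}\Bigr)^n\ge\frac12(0.64)^n\ge(3/5)^n .
\]

(ii) By \eqref{eq:PQ}, $P'\ge-2P$ on $[a-1,a]$, which gives $P(a-s)\le e^{2s}\gamma$. The other two inequalities follow once we know that $P'<0$ on this interval. We have $P'(a)<0$. If $r$ were the largest zero of $P'$ in $[a-1,a]$, then $F(r)=\int_r^aP\le P(r)$. Since $r<n-1$, \eqref{eq:PQ} would give $P'(r)<0$, a contradiction.

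(iii) From $a>n/2+4$ we get $G(a/2)\le e^{-(n+12)/32}<0.15$ and $G(a-1)\le e^{-1-n/8}$. The first bound proves the first assertion. It also proves the second for $\sqrt{n/2}\le s\le a/2$, where $0.99\,\Psi(s)\ge0.165$. On $[1,\sqrt{n/2}]$ we need $1.05\,G(a-s)/s^2\le0.33/n$. The two bounds give this at the endpoints, and the logarithm of the left side is convex on the interval.
\end{proof}

\subsection{The constant \texorpdfstring{$E_n$}{En}}
The following argument completes the proof of Theorem~\ref{thm:ricci}.

\begin{proof}[Proof of \eqref{eq:En}]
Let $0\le s\le r\le a$ satisfy $F(r)+F(s)=1$. We must bound $r+s$, and may assume that $\rho=r/a\ge1/2$. The last inequality in \eqref{eq:gauss} gives $r^2+s^2\le a^2$, so $r+s\le\sqrt2\,a$.

Put $x=a-r$, so that $r+s=a+s-x$. We have $F(r)\le1/2$ and $1-F(r)\le e^{-s^2/(2n)}$. Therefore
\begin{equation}\label{eq:s}
 s^2\le-2n\log(1-F(r))\le(4\log2)\,nF(r).
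\end{equation}
Lorch's inequality $a^2>(\nu+1)(\nu+5)$ \cite{Lorch} reads $a^2>2n(1+c)$ with $c=n/8$. By \eqref{eq:gauss} and \eqref{eq:s},
\[
 s^2\le4xT,\qquad T=(\log2)\,\frac na\,(1+\rho)e^{-c\rho^2},
\]
and so $s-x\le T$. Now $n/a\le2\sqrt{c/(1+c)}\le\sqrt2\,c^{1/4}$, and $c^{1/4}e^{-c\rho^2}\le(4e\rho^2)^{-1/4}$ for all $c>0$. Hence $T\le(\log2)e^{-1/4}(1+\rho)/\sqrt\rho<1.15$ for $1/2\le\rho\le1$.

Let $n\ge50$. We claim that $F(a-x)\le(x+n\gamma)^2/(3n)$. For $1\le x\le a/2$ this follows from Lemma~\ref{lem:bessel}(iii). For $1/20\le x\le1$, parts (i) and (ii) give $F(a-x)\le150\gamma x^2\le x^2/(3n)$. For $x\le1/20$ they give $F(a-x)\le1.11\gamma x$, while $(x+n\gamma)^2\ge4n\gamma x$. Since $4\log2<3$, the claim and \eqref{eq:s} yield $s-x\le n\gamma$. It remains to use the upper bound for $\gamma$.
\end{proof}

\section{Subsolutions attached to a pair of points}\label{sec:pairs}

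From now on $n\ge50$, and
\[
 \kappa=\frac\gamma{100n},\qquad\theta=\frac\kappa{40},\qquad t_0=\frac1{2(n+1)}.
\]

\subsection{The Euclidean construction}
For $y\in\RR^n$ write $r=|y|$ and $t=y_1/r$. To first order in $\ell$, the union of the balls of radius $a$ about $0$ and $\ell e_1$ is $\{r<a+\ell t^+\}$. The polynomial $\frac12(t+t^2-1/n)$ has mean zero on the unit sphere and lies strictly below $t^+$. As in the classical first variation of $\lambda_1^D$, moving the sphere $r=a$ by a multiple of this polynomial does not change the eigenvalue to first order. The corresponding perturbation of $F$, with a small constant added, is
\[
 H(y)=\frac12P(r)\,t+\frac a{2n}Q(r)\Bigl(t^2-\frac1n\Bigr)+\kappa .
\]
Since $Pt=-\partial_1F$ and $Q\,(t^2-1/n)=\partial_1^2F+F/n$, the function $H$ is smooth and
\begin{equation}\label{eq:H}
 (\Delta+1)H=\kappa .
\end{equation}

We continue $F$ across its first zero with a slightly reduced slope:
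\[
 F_*(r)=F(r)\quad(r\le a),\qquad F_*(a+s)=-0.99\,\gamma\,(s-s^2)\quad(0\le s\le1/5).
\]
On the closed shell $a\le r\le a+1/5$ we have $(n-1)/r<2$, and therefore
\begin{equation}\label{eq:outer}
 (\Delta+1)F_*=0.99\,\gamma\Bigl(2-\frac{n-1}r(1-2s)-s+s^2\Bigr)>0 .
\end{equation}
For $0<\epsilon\le1/10$ define $v_\epsilon=F_*+\epsilon H$ on $\{r\le a+1/5\}$, and put
\[
 D=a-r+2\epsilon(t-t_0)^+ .
\]
Later $D$ will be a lower bound for the distance to the complement of the two balls.

\begin{lemma}\label{lem:edge}
Let $0<\epsilon\le1/10$.
\begin{enumerate}
\item For $r\le a$ we have $|H|\le G/2$ and $v_\epsilon\le1.05\,G$. For $r\ge a/2$ we have $v_\epsilon\le0.16$. For $r=a+1/5$ we have $v_\epsilon<0$.
\item Let $r\ge a/2$ and $d\ge(a-r)^+$. If $r\ge a-1$, assume also that $d\ge D$. Then
\[
 10\epsilon\,v_\epsilon(y)\le0.99\,\Psi(d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,a]$ we have $P\le0.6\,G$, $Q\le0.36\,G$ and $\kappa\le G/100$. Also $a/(2n)\le0.3$. This gives $|H|\le G/2$ and $v_\epsilon\le1.05\,G$. By Lemma~\ref{lem:bessel}(iii), we obtain (i) for $r\le a$ and (ii) for $r\le a-1$.

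Since $Q(a)=n\gamma/a$, on the sphere $r=a$ we have $H=\gamma\eta(t)$, where
\[
 \eta(t)=\frac{t+t^2}2-\frac{0.49}n .
\]
We claim that $\eta(t)\le1.1(t-t_0)^+-0.24/n$ on $[-1,1]$. By convexity it is enough to check $t=-1$, $t=t_0$ and $t=1$. At $t_0$ the inequality follows from $t_0+t_0^2\le1/(2n)$, and at $\pm1$ it is immediate. With $\delta=0.24\,\epsilon/n$ the claim becomes
\begin{equation}\label{eq:eta}
 \epsilon\eta(t)\le1.1\,\epsilon(t-t_0)^+-\delta .
\end{equation}

Consider first $r=a+s$ with $0\le s\le1/5$. By \eqref{eq:PQ}, $F^2+P^2$ is nonincreasing. Hence $|P|\le\gamma$ and $|F|\le\gamma/5$ on this shell. Since $n/r<2$, \eqref{eq:PQ} gives $|P'|\le2.2\gamma$ and $|Q'|\le3.4\gamma$, so that $|\partial_rH|\le2.2\gamma$. Also $F_*\le-0.79\gamma s$. Using \eqref{eq:eta}, we find
\begin{equation}\label{eq:out}
 v_\epsilon\le\gamma\bigl(\epsilon\eta(t)-0.55s\bigr)\le\gamma(0.55D-\delta),\qquad a\le r\le a+1/5 .
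\end{equation}
Here $D\le1/5-s$. This completes the proof of (i).

Next let $r=a-s$ with $0\le s\le1$. Write $(a/n)Q=\beta P$, where $\beta=a/r-aF/(nP)$. Lemma~\ref{lem:bessel} gives $1-s\le\beta\le1+s/25$. Considering the two signs of $t^2-1/n$ separately, we get $(\beta-1)(t^2-1/n)\le s/25$. As $\kappa\le P/(100n)$, it follows that $H\le P\,(\eta(t)+s/50)$. Together with $F\le sP$ and \eqref{eq:eta}, this gives
\begin{equation}\label{eq:in}
 v_\epsilon\le P(r)\,(1.002D-\delta),\qquad a-1\le r\le a .
\end{equation}

We know that $10\epsilon v_\epsilon\le0.16$ for $r\ge a/2$. To finish (ii) it suffices to show that $10\epsilon v_\epsilon\le0.33\,d^2/n$ for $r\ge a-1$. If $a-1\le r\le a-1/20$, then $d\ge1/20$, and \eqref{eq:in} gives
\[
 v_\epsilon\le1.002\,e^2\gamma d\le150\gamma d^2\le0.33\,d^2/n .
\]
For $r\ge a-1/20$ we use \eqref{eq:out}, \eqref{eq:in} and the bound $P\le1.11\gamma$ on $[a-1/20,a]$. Since $(X-\delta)^+\le X^2/(4\delta)$ and $n^2\gamma\le1/36$,
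\[
 10\epsilon v_\epsilon\le10\epsilon\cdot1.11\gamma\,\frac{(1.002d)^2}{4\delta}
 \le11.7\,n\gamma d^2\le0.33\,d^2/n. \qedhere
\]
\end{proof}

The maximum of $v_\epsilon$ is not at the origin, because $\nabla H(0)=e_1/(2n)$. We move it back by subtracting a multiple of
\[
 \Xi(y)=\frac{|y-e_1|^{-\nu}}{2n\nu},
\]
which has the same gradient at the origin and is negligible near $r=a$. Put
\[
 w=\frac1N\Bigl(v_{1/10}-\frac\Xi{10}\Bigr),\qquad N=1+\frac{\kappa-\Xi(0)}{10}\in(0.999,1).
\]
Then $w(0)=1$, $w<0$ for $r=a+1/5$, and $w\to-\infty$ at $e_1$.

\begin{lemma}\label{lem:top}
We have $w\le1-\Psi(r)$ for $r\le a+1/5$. Away from $e_1$ and the sphere $r=a$, we have $(\Delta+1)w\ge\kappa/20$.
\end{lemma}

\begin{proof}
Convexity of $X\mapsto(1+X)^{-\nu/2}$ gives $\Xi(y)-\Xi(0)\ge(2y_1-r^2)/(4n)$. For $r\le a$ it follows from \eqref{eq:gauss} that
\begin{align*}
 (H-\kappa)-(\Xi-\Xi(0))
 &\le\frac{y_1}{2n}(F_{\nu+1}-1)+0.3\,Q+\frac{r^2}{4n}\\
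 &\le\frac{r^2}n\Bigl(\frac r{4(n+2)}+\frac{0.3}{n+2}+\frac14\Bigr)\le\frac{r^2}{2n}.
\end{align*}
If $r^2\le3n/5$, then $1-F\ge1-e^{-r^2/(2n)}\ge0.425\,r^2/n$. Hence $N(1-w)\ge0.375\,r^2/n$, and so $1-w\ge\Psi(r)$. If $3n/5\le r^2\le a^2$, then $G\le e^{-5/18}<0.76$, so $w\le1.05\,G/N<4/5$. If $r\ge a$, then $w\le0.16/N<4/5$.

Since $n-2=2\nu$,
\[
 (\Delta+1)\Xi=\Bigl(1-\frac{\nu^2}{|y-e_1|^2}\Bigr)\Xi\le\frac{\nu^{-\nu-1}}{2n}\le\frac\kappa2 .
\]
The last step uses $\gamma\ge(0.36)^{\nu+1}\ge100\,\nu^{-\nu-1}$. Now apply \eqref{eq:H} and \eqref{eq:outer}.
\end{proof}

\subsection{Passing to the manifold}\label{sec:manifold}
The small-ball expansion of Karp and Pinsky \cite{KP} is
\[
 \rho^2\lambda_1^D(B_g(x,\rho))=a^2-\frac{\Scal_g(x)}6\rho^2+O_g(\rho^4).
\]
The remainder is uniform in $x$; compare \cite[proof of Proposition~3.2]{Muk}. Indeed, the left side is the first eigenvalue of the unit ball for the metric $g_{ij}(\rho y)$ in normal coordinates. This eigenvalue is simple, so it is smooth in $\rho$ and on the compact orthonormal frame bundle. The substitution $y\mapsto-y$ shows that it is even in $\rho$. Solving for $\rho$ gives the expansion of $r_\lambda$ in \eqref{eq:sharp}. By continuity in the radius, $\lambda_1^D(B_g(x,r_\lambda))\le\lambda$ for all $x$ when $h$ is small.

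For the rest of the paper, distances $d(\cdot,\cdot)$, balls and volumes refer to the metric $\tilde g=(a/r_\lambda)^2g$. The measures $\mu_\pm$ and $\sigma$, and their mass $m$, are multiplied by the same constant as the volume. The radius $r_\lambda$ becomes exactly $a$, and
\[
 L=(ah/r_\lambda)^2\Delta_{\tilde g}+1 .
\]
As $h\to0$ we have $ah/r_\lambda\to1$. In normal coordinates on any ball of fixed radius, $\tilde g$ converges smoothly to the Euclidean metric, and the coefficients of $L$ converge to those of $\Delta+1$. These limits, and all terms $o(1)$ below, are uniform in the centre and the frame.

\begin{proposition}\label{prop:pairs}
For small $h$ there is an equicontinuous family of functions $u_{x,x'}\in\cS_\theta$, indexed by the pairs with $0<\ell=d(x,x')<1/2$, with the following properties.
\begin{enumerate}
\item If $\ell>1/5$, then $u_{x,x'}(x)=1$. If $\ell\le1/5$, then $u_{x,x'}\ge2\ell$ on $B(x,1/4)$.
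\item For every $z\in M$ we have $u_{x,x'}(z)\le1-\Psi(d(z,x))$.
\item If $d(b,x)\ge a$, $d(b,x')\ge a$ and $d(z,x)\ge a/2$, then $u_{x,x'}(z)\le\Psi(d(z,b))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take normal coordinates $y$ about $x$ in which $x'=\ell e_1$, and put $\epsilon=\min\{\ell/2,1/10\}$. All functions will be extended by zero outside $B(x,a+1/5)$.

\emph{Pairs with $\ell>1/5$.} Let $u_{x,x'}=w^+$. Remove a fixed small closed ball about $e_1$ on which $w<0$. On the remaining set $w$ has bounded second derivatives on either side of $r=a$. By Lemma~\ref{lem:top}, $Lw\ge\kappa/40=\theta$ on both sides for small $h$. Across $r=a$ the normal derivative of $F_*$ jumps up, from $-\gamma$ to $-0.99\gamma$, so this sphere contributes a nonnegative measure to $Lw$. Since $w\le1$, Lemma~\ref{lem:class}(i) gives $u_{x,x'}\in\cS_\theta$. Properties (i) and (ii) follow from $w(0)=1$ and Lemma~\ref{lem:top}.

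\emph{Pairs with $\ell\le1/5$.} Here $\epsilon$ can be arbitrarily small, so $\epsilon\kappa$ cannot absorb the error in $LF$. We replace $F$ by the positive first Dirichlet eigenfunction $f$ of $B(x,a)$. It satisfies $Lf\ge0$ by the choice of $r_\lambda$. By simplicity of the first eigenvalue and Schauder estimates, $f\to F$ in $C^1(\{r\le a\})$ after normalization. Both functions vanish at $r=a$ and $F'(a)\ne0$, so $f/F\to1$ uniformly. We may therefore normalize $f$ so that
\[
 (1-o(1))F\le f\le F .
\]
Let $f_*=f$ for $r\le a$ and $f_*=F_*$ for $a\le r\le a+1/5$. For small $h$, \eqref{eq:outer} gives $Lf_*\ge0$ on the outer shell. At $r=a$ the normal derivative jumps up, from $-\gamma+o(1)$ to $-0.99\gamma$. Thus $Lf_*\ge0$ on $B(x,a+1/5)$. By \eqref{eq:H} we also have $LH\ge\kappa/2$ there. Neither inequality involves $\epsilon$, so the threshold for $h$ does not depend on $\ell$. Define
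\[
 u_{x,x'}=5\epsilon\,(f_*+\epsilon H)^+ .
\]
We have $f_*+\epsilon H\le v_\epsilon$. By Lemma~\ref{lem:edge}(i) this function is negative at $r=a+1/5$, and $u_{x,x'}\le5.25\,\epsilon<4/5$. This proves (ii). Moreover
\[
 L\bigl(5\epsilon(f_*+\epsilon H)\bigr)\ge\tfrac52\epsilon^2\kappa\ge\theta u_{x,x'}^2,
\]
so $u_{x,x'}\in\cS_\theta$ by Lemma~\ref{lem:class}(i). On $B(x,1/4)$ we have $f\ge0.9$ and $\epsilon H\ge-0.05$. Hence $u_{x,x'}\ge4\epsilon=2\ell$ there.

In both cases the Lipschitz constants are bounded independently of the pair.

\emph{Proof of (iii).} In both cases
\begin{equation}\label{eq:dominate}
 u_{x,x'}\le10\epsilon\,v_\epsilon^+/0.99 .
\end{equation}
We may assume that $z$ has coordinates $y$ with $a/2\le r\le a+1/5$. The triangle inequality gives $d(z,b)\ge(a-r)^+$. Suppose that $r\ge a-1$. Along the geodesic from $x$ to $x'$, the function $d(z,\cdot)^2$ has initial derivative $-2rt$ and second derivative at most $2+o(1)$. Therefore
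\[
 d(z,x')\le\sqrt{r^2-2\ell rt+(1+o(1))\ell^2}
 \le r-\ell t+(1+o(1))\frac{\ell^2}{2r}\le r-\ell(t-t_0).
\]
The last step holds for small $h$ because $\ell<1/2$ and $2r>n+6$. Since $d(b,x')\ge a$ and $\ell\ge2\epsilon$, we get $d(z,b)\ge D$. Lemma~\ref{lem:edge}(ii) with $d=d(z,b)$, together with \eqref{eq:dominate}, proves (iii).
\end{proof}

\section{The sharp transport distance}\label{sec:sharp}

We keep the rescaled metric and take $h$ small. For a nonempty open set $A\subset M$ let
\[
 U_A=\sup\{u_{x,x'}:x,x'\in A,\ 0<d(x,x')<1/2\},
\]
and put $U_\varnothing=0$. By Lemma~\ref{lem:class}(ii), $U_A\in\cS_\theta$.

\subsection{The mass of an open set}
The function $U_A$ need not equal one on all of $A$. At the remaining points we use a mean value inequality. Let $\omega_n$ be the volume of the Euclidean unit ball, and let $S_x=\{z:1/5<d(x,z)<1/4\}$.

\begin{lemma}\label{lem:mean}
For small $h$ and every $x\in M$,
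\[
 \varphi^\pm(x)\le\frac{3\cdot4^n}{2\omega_n}\,\mu_\pm(S_x).
\]
\end{lemma}

\begin{proof}
For $\tau>0$ let $\psi=\frac12(\pm\varphi+\sqrt{\varphi^2+\tau^2})$. This is a smooth convex function of $\pm\varphi$ with derivative in $(0,1)$, and $\psi\ge\varphi^\pm$. Hence $L\psi\ge0$, and $\Delta_{\tilde g}\psi\ge-2\psi$ for small $h$. Put
\[
 I(\rho)=\frac1{n\omega_n\rho^{n-1}}\int_{\partial B(x,\rho)}\psi\,dS,\qquad I(0)=\psi(x),\qquad I^*(\rho)=\max_{[0,\rho]}I .
\]
The divergence theorem and $\Delta_{\tilde g}r=(n-1)/r+o(1)$ give
\[
 I'(\rho)\ge-\bigl(2\rho/n+o(1)\bigr)I^*(\rho)\ge-I^*(\rho),\qquad0<\rho\le1/4 .
\]
Integrating from a point where $I^*(\rho)$ is attained, we get $I(\rho)\ge(1-\rho)I^*(\rho)\ge\frac34\psi(x)$. The integral of $\psi$ over $S_x$ is therefore at least $\frac34\omega_n(4^{-n}-5^{-n})\psi(x)\ge\frac23\omega_n4^{-n}\psi(x)$. Let $\tau\downarrow0$.
\end{proof}

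\begin{proposition}\label{prop:mass}
For small $h$, every open set $A$ satisfies $\mu_\pm(A)\le\int_MU_A\,d\sigma$.
\end{proposition}

\begin{proof}
Let $A_1$ be the set of $x\in A$ for which some $x'\in A$ has $1/5<d(x,x')<1/2$, and let $A_0=A\setminus A_1$. The set $A_1$ is open, and $U_A=1$ on it. By Lemma~\ref{lem:class}(iii) it suffices to prove
\begin{equation}\label{eq:clusters}
 \mu_\pm(A_0)\le\theta\int_{M\setminus A}U_A^2\,d\mu_\pm .
\end{equation}
If $x\in A_0$, the annulus $S_x$ does not meet $A$. Lemma~\ref{lem:mean} and Fubini's theorem give
\begin{equation}\label{eq:fubini}
 \mu_\pm(A_0)\le\int_{M\setminus A}\frac{3\cdot4^n}{2\omega_n}\Vol(C_z)\,d\mu_\pm(z),
 \qquad C_z=A_0\cap B(z,1/4).
\end{equation}
Fix $z$ with $C_z\ne\varnothing$, and let $\ell$ be the diameter of $C_z$. Two distinct points $x,x'\in C_z$ are less than $1/2$ apart. By the definition of $A_0$ they are at most $1/5$ apart. Proposition~\ref{prop:pairs}(i) then gives $U_A(z)\ge2d(x,x')$. Thus
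\[
 2\ell\le2/5,\qquad2\ell\le U_A(z).
\]
For small $h$, the Euclidean isodiametric inequality in normal coordinates about $z$ gives $\Vol(C_z)\le2\omega_n(\ell/2)^n$. The integrand in \eqref{eq:fubini} is therefore at most
\[
 3(2\ell)^n\le3(2/5)^{n-2}U_A(z)^2 .
\]
Finally, $(3/2)^n\ge75000\,n$ for $n\ge50$. By Lemma~\ref{lem:bessel}(i),
\[
 3(2/5)^{n-2}\le\frac{(3/5)^n}{4000\,n}\le\frac\gamma{4000\,n}=\theta .
\]
This proves \eqref{eq:clusters}.
\end{proof}

\subsection{The coupling and the case of equality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $A$ and $B$ be open sets at distance at least $a$ from each other. We claim that $U_A+U_B\le1$. This is clear if either set is empty. Otherwise take admissible pairs $x,x'\in A$ and $b,b'\in B$, and a point $z\in M$. One of $d(z,x)$ and $d(z,b)$ is at least $a/2$, and by symmetry we may suppose that it is the first. Parts (iii) and (ii) of Proposition~\ref{prop:pairs} give
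\[
 u_{x,x'}(z)+u_{b,b'}(z)\le\Psi(d(z,b))+1-\Psi(d(z,b))=1 .
\]
Taking suprema proves the claim. By Proposition~\ref{prop:mass},
\[
 \mu_+(A)+\mu_-(B)\le\int_M(U_A+U_B)\,d\sigma\le m .
\]

Choose $B=\{z:d(z,A)>a\}$. Then $\nu_+(A)\le\nu_-\{z:d(z,A)\le a\}$. Let $A$ run through shrinking metric neighbourhoods of a compact set $C$. In the limit we obtain \eqref{eq:hall} for $S=\{d(x,y)\le a\}$. Strassen's theorem gives a coupling of $\nu_+$ and $\nu_-$ supported on this set, which is $\{d_g(x,y)\le r_\lambda\}$ in the original metric. The expansion of $r_\lambda$ was obtained in Section~\ref{sec:manifold}.

For equality we use the lower bound from \cite[Section~3.5]{Muk}. Let $\varphi$ be a zonal harmonic on the round sphere, positive at its pole. The nodal domain containing the pole is a cap with first Dirichlet eigenvalue $\lambda$. All caps of a given radius are isometric, so the $g$-radius of this cap is $r_\lambda$. If $R<r_\lambda$, a neighbourhood of the pole has positive $\nu_+$-measure and lies at $g$-distance greater than $R$ from $\{\varphi<0\}$. Hence $W_\infty(\nu_+,\nu_-)\ge r_\lambda$, and equality holds as soon as the degree is large enough for the upper bound to apply. Since $r_\lambda/h\to a$ on every closed manifold, $D_n=a$.
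\end{proof}

\begin{remark}
The dimension is used in two main ways. The bound $n^2\gamma\le1/36$ allows a subsolution of height one to be attached to a pair at distance greater than $1/5$. For a cluster of diameter $\ell\le1/5$, the subsolution gains a term of order $\ell^2$, while the volume of the cluster is of order at most $\ell^n$. The second comparison has the right exponent for every $n\ge3$. The first depends on the exponential decay of $|F'(a)|$, and it is the main restriction on the range of Theorem~\ref{thm:sharp}.
\end{remark}

\end{document}
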